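\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\rf}{\mathrm{ref}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\one}{\mathbf 1}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\Rf}{\mathcal R_{\mathrm{free}}}
\newcommand{\vt}{\vartheta}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{A Heavy Tracer Particle in an Ideal Bose Gas:\\
Effective Dynamics with Optimal Rate,\\ Uniformly in Time and Volume}
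\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A quantum particle of mass $\rho$ moves in an external potential and interacts with an ideal Bose gas of density $\rho$ and volume $|\Lambda|$. Deckert, Fr\"ohlich, Pickl and Pizzo approximated this system by Newton's equation coupled to a classical field, with an error that is at best $C(t)(\rho^{-1/2}+|\Lambda|^{-1/3})$. We replace $\rho^{-1/2}$ by the optimal $\rho^{-1}$, and for a trapped particle we remove the dependence on time. In the thermodynamic limit, the error for the particle and for local observables of the gas is then at most $C/\rho$ for all $t\ge0$. This holds for an open and dense set of repulsive interactions, with no smallness condition on the coupling or on the classical initial data. For general external potentials we show that the approximation can break down at time $\log\rho$.
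\end{abstract}

\section{Introduction}

We consider a tracer particle at $x\in\R^3$ and $N$ bosons at $y_1,\dots,y_N\in\R^3$, evolving by
\begin{equation}\label{micro}
i\partial_t\Psi_t=H\Psi_t,\qquad
H=-\frac{\Delta_x}{2\rho}+\rho V(x)+\sum_{k=1}^N\big(-\Delta_{y_k}+W(x-y_k)\big).
\end{equation}
The gas initially occupies a volume $|\Lambda|=L^3$ at density $\rho=N/L^3$, where $\rho,L\ge1$. The potentials are real, and
\[
V(x)=a|x|^2+V_1(x),\qquad a\ge0,\qquad V_1,W\in C_c^\infty(\R^3).
\]
For $a=0$ this is the model of Deckert, Fr\"ohlich, Pickl and Pizzo \cite{DFPP}.

Put $W_x(y)=W(x-y)$ and $h_x=-\Delta+W_x$. Let $\phi^\rf_t=e^{it\Delta}\phi_0^\rf$ be the wave function of the undisturbed condensate, normalized by $\|\phi^\rf_t\|_2^2=L^3$. The macroscopic dynamics of \cite{DFPP} is
\begin{equation}\label{macro}
\begin{aligned}
i\partial_t\epsilon_t&=h_{X_t}\epsilon_t+W_{X_t}\phi^\rf_t,\qquad \epsilon_0=0,\\
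\ddot X_t&=-\nabla V(X_t)-\nabla W*\big(|\phi^\rf_t+\epsilon_t|^2-|\phi_t^\rf|^2\big)(X_t).
\end{aligned}
\end{equation}
We denote its solution by $(X^\Lambda,\epsilon^\Lambda)$. The solution with $\phi^\rf$ replaced by the constant $1$ is denoted by $(X^\infty,\epsilon^\infty)$. It depends on neither $\rho$ nor $L$.

Let $\sigma$ be the sum of the initial variances of the position and the velocity of the tracer. Its smallest possible value is $3/\rho$. The main theorem of \cite{DFPP} bounds the errors in the mean position, the mean velocity and the density matrix of the gas excitations by
\begin{equation}\label{old}
C(t)\big(\sigma^{1/2}+L^{-1}\big).
\end{equation}
The density matrix is measured in operator norm, and $C(t)$ comes from iterated Gr\"onwall estimates. Such a bound does not show that the long-time behavior of \eqref{macro}, which is governed by friction, is shared by the quantum system at any fixed density. We prove the following.
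\begin{itemize}
\item Suppose that the classical particle relaxes to the bottom of a trap, and that $W$ is repulsive and non-resonant. Then the error for the tracer and for local observables of the gas is at most $C(\sigma+L^{-1})$, with $C$ \emph{independent of time}. If the trap is deep enough to hold the particle inside the gas, this is true up to a time of order $L^2$, at which the gas cloud itself disperses, and the bound $C(\sigma^{1/2}+L^{-1})$ holds for all $t\ge0$. In the thermodynamic limit there is no restriction on time or depth (Theorem~\ref{main}).
\item In a single well, these hypotheses hold for all data below a given energy and for an open and dense set of $W\ge0$ (Theorem~\ref{generic}).
\item For all potentials admitted in \cite{DFPP}, the bound \eqref{old} improves to $C(t)(\sigma+L^{-1})$ in trace norm, with $C(t)=Ce^{Ct}$ if $W\ge0$ (Theorem~\ref{general}).
\end{itemize}
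The rate $\rho^{-1}$ is optimal, and exponential growth in $t$ cannot be avoided for general $V$ (Proposition~\ref{sharp}).

The closest later work is that of Chen and Soffer \cite{CS} and C\'ardenas \cite{Ca}, who treat heavy tracers in an interacting gas of fixed volume. The bounds in \cite{Ca} are $Ce^{Ct}N^{-1/4}$, and the rate $N^{-1}$ for the density matrix is conjectured there. Tracers of fixed mass are studied in \cite{LP} and, for large volumes with $|\Lambda|^3\ll\rho$, in \cite{LPS}. Without a tracer and at fixed volume, the rate $N^{-1}$ is well known \cite{ES,MPP}. Bounds uniform in time are known in that setting for a dispersing condensate \cite{DL,NRS}, where the interaction dies out. In the thermodynamic limit of \eqref{micro} the interaction keeps its strength forever.

We use Pickl's projections \cite{Pi}, and on bounded time intervals we use a variant of the counting estimate of \cite{DFPP}. For long times we control the energy of the fluctuations, as is done on finite intervals in \cite{LNS}. The main point is that the derivative of this energy involves only \emph{time derivatives} of the macroscopic solution, and radiation damping makes these integrable. Our analysis of the damping uses the strategy of non-radiating limit trajectories of Komech, Spohn and Kunze \cite{KSK}, and a stability matrix like the one in \cite{KK}. Both papers concern the wave equation. Friction in the classical equations with $V=0$ is studied in \cite{FGS,EG}.

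\section{Notation}

\begin{enumerate}
\item We write $\la O\ra_t=\la\Psi_t,O\Psi_t\ra$ and $v=-i\nabla_x/\rho$. Scalar products are antilinear in the first entry, and $\|\cdot\|_\tr$ is the trace norm. In $\nabla W_x$ and $\nabla^2W_x$ the derivatives act on $x$.
\item The density matrix of the gas is $\gamma_t=L^3\,\tr_{x,y_2,\dots,y_N}|\Psi_t\ra\la\Psi_t|$. The projection onto $\phi^\rf_t$ is $p_t^\rf$, and $q_t^\rf=1-p_t^\rf$.
\item With $Q$ ranging over the unit lattice cubes, put
\[
\|u\|_*=\sup_Q\|u\|_{L^2(Q)},\qquad \|u\|_\circ=\sum_Q\|u\|_{L^2(Q)},\qquad
[W]=\sum_{j\le3}\sum_Q\|\nabla^jW\|_{L^\infty(Q)}.
\]
Then $|\la u,u'\ra|\le\|u\|_\circ\|u'\|_*$ and $\|W_xu\|_\circ\le C[W]\|u\|_*$. The norm $\|\cdot\|_\circ$ dominates the $L^1$ and $L^2$ norms. By Sobolev's inequality, $\|u\|_*\le C\|\nabla u\|_2$ on $\dot H^1$, and $\|u\|_{\dot H^{-1}}\le C\|u\|_\circ$.
\item We set $\nu(t)=(1+|t|)^{-3/2}$ and $h=h_0$. If $W\ge0$, then $h$ has no eigenvalue and no zero resonance, so $\|e^{-ith}\|_{L^1\to L^\infty}\le C|t|^{-3/2}$ by \cite{JSS}. Together with unitarity this gives
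\begin{equation}\label{disp}
\|e^{-ith}u\|_*\le C\nu(t)\|u\|_\circ .
\end{equation}
\item If $W\ge0$, then $h_x^{-1}:\dot H^{-1}\to\dot H^1$ has norm at most $1$. The zero-energy scattering solution is $f=1-h^{-1}W_0$. Its translate $f_x=f(\cdot-x)$ satisfies $h_xf_x=0$.
\item Constants $C$ may depend on $V$, $W$, $X_0$, $\dot X_0$, and on the constants and the profile in Definition~\ref{init}. They do not depend on $t$, $\rho$, $L$ or $\sigma$.
\end{enumerate}

\section{Main Results}

\begin{defn}\label{init}
The initial state is $\Psi_0=\chi\otimes(L^{-3/2}\phi_0^\rf)^{\otimes N}$. Here $\chi$ is a normalized Schwartz function, and $\phi^\rf_0\in C_c^\infty$ satisfies
\[
\|\phi_0^\rf\|_2^2=L^3,\qquad \|\widehat{\phi_0^\rf}\|_1\le C,\qquad \|\widehat{\nabla\phi_0^\rf}\|_1\le C/L .
\]
The classical data are $X_0=\la x\ra_0$ and $\dot X_0=\la v\ra_0$, and we assume
\[
\sigma:=\la|x-X_0|^2+|v-\dot X_0|^2\ra_0\le1 .
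\]
The gas has a \emph{fixed profile} if $\phi_0^\rf(y)=\Phi(y/L)$ with $\Phi\in C_c^\infty$, $\|\Phi\|_2=1$ and $\Phi(0)=1$.
\end{defn}

\begin{rem}
The bounds on $\phi_0^\rf$ are those of \cite{DFPP}, where $\sigma\le C\rho^{-\delta}$. They imply $\|\phi_t^\rf\|_\infty\le C$ and $\|\nabla\phi_t^\rf\|_\infty\le C/L$. The uncertainty principle gives $\sigma\ge3/\rho$, with equality for suitable Gaussians. All solutions are global and smooth, and $\Psi_t$ is a Schwartz function, which justifies the differentiations below.
\end{rem}

\begin{defn}
We call $V$ a \emph{trap} if $V(x)>V(0)$ for $x\ne0$ and $\nabla^2V(0)>0$. For $W\ge0$, put
\[
G=f\,\nabla W_0,\qquad S_{jk}(t)=2\la G_j,\sin(th)G_k\ra,\qquad
M(z)=z^2+\nabla^2V(0)+\int_0^\infty(1-e^{-zt})S(t)\,dt .
\]
We call $W$ \emph{non-resonant} if $\det M(i\omega)\neq0$ for all $\omega>0$. The trap is \emph{deep} if $a>0$, or if
\begin{equation}\label{deep}
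-V(0)>\sup_{s\ge0}|(e^{is\Delta}\Phi)(0)|^2\int W_0f .
\end{equation}
\end{defn}

Non-resonance means that the linearization of the infinite-volume equations at the bottom of the trap has no undamped oscillation. Condition \eqref{deep} means that the tracer cannot lower its energy by leaving the gas.

If $a=0$, the potential does not confine, and we measure distances with a cutoff:
\begin{equation}\label{theta}
\vt(\xi)=\xi\quad(a>0),\qquad \vt(\xi)=\xi\,(1+|\xi|^2)^{-1/2}\quad(a=0).
\end{equation}
Put $c_t=\phi_t^\rf(0)$ and $\widetilde\phi_t=\phi_t^\rf+c_t\epsilon_t^\infty$. The error of the macroscopic description is
\begin{align*}
\cD_t={}&|\la\vt(x-X^\infty_t)\ra_t|+|\la v\ra_t-\dot X_t^\infty|
+\sup_{\|g\|_{C^2}\le1}|\la g(x)\ra_t-g(X_t^\infty)|\\
&+\sup_{Q,Q'}\big\|\one_Q\big(\gamma_t-|\widetilde\phi_t\ra\la\widetilde\phi_t|\big)\one_{Q'}\big\|_\tr .
\end{align*}

\begin{thm}\label{main}
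Let $V$ be a deep trap, let $W\ge0$ be non-resonant, and let the gas have a fixed profile. Suppose that $X^\infty_t\to0$ as $t\to\infty$. There are $C,\theta,L_0>0$ such that the following holds for $L\ge L_0$.
\begin{enumerate}[label=(\roman*)]
\item For all $t\ge0$,
\[
\la|\vt(x-X_t^\infty)|^2+|v-\dot X_t^\infty|^2\ra_t\le C(\sigma+L^{-2}),\qquad
\cD_t\le C(\sigma^{1/2}+L^{-1}).
\]
\item For $0\le t\le\theta L^2$,
\begin{gather*}
\cD_t\le C(\sigma+L^{-1}),\qquad |X_t^\Lambda-X_t^\infty|+|\dot X_t^\Lambda-\dot X_t^\infty|\le C/L,\\
\big\|q_t^\rf\gamma_tq_t^\rf-|\epsilon^\Lambda_t\ra\la\epsilon_t^\Lambda|\big\|_\tr\le C(1+t)^2(\sigma+L^{-1}).
\end{gather*}
\end{enumerate}
If the trap is not deep, all these estimates hold for $0\le t\le\theta L$. In either case,
\[
\sup_{t\ge0}\ \limsup_{L\to\infty}\ \cD_t\le C\sigma .
\]
\end{thm}

The hypotheses on $W$ and $X^\infty$ are generically satisfied.

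\begin{thm}\label{generic}
Let $V$ be a trap and $E<\liminf_{|x|\to\infty}V(x)$. Suppose that $0$ is the only critical point of $V$ in $\{V\le E\}$. There is a subset $\mathcal O$ of $\{W\in C_c^\infty:W\ge0\}$, open and dense in the topology of test functions, such that every $W\in\mathcal O$ is non-resonant and has $X_t^\infty\to0$ whenever
\begin{equation}\label{energy}
\tfrac12|\dot X_0|^2+V(X_0)+\textstyle\int W\le E .
\end{equation}
If $0\le Z\in C_c^\infty$ and $\widehat Z$ has no zero in $\R^3$, then $gZ\in\mathcal O$ for all small $g>0$.
\end{thm}

For a harmonic trap, for example, $E$ is arbitrary. Without any assumption on the shape of the potentials we have the following result.

\begin{thm}\label{general}
There is a continuous increasing function $C(t)$, uniform for $(X_0,\dot X_0)$ in bounded sets, such that for all $t\ge0$
\begin{gather}
\la|x-X_t^\Lambda|^2+|v-\dot X_t^\Lambda|^2\ra_t\le C(t)(\sigma+L^{-2}),\label{gen1}\\
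|\la x\ra_t-X_t^\Lambda|+|\la v\ra_t-\dot X_t^\Lambda|
+\big\|q_t^\rf\gamma_tq_t^\rf-|\epsilon^\Lambda_t\ra\la\epsilon_t^\Lambda|\big\|_\tr\le C(t)(\sigma+L^{-1}).\label{gen2}
\end{gather}
If $W\ge0$, one can take $C(t)=Ce^{Ct}$.
\end{thm}

\begin{prop}\label{sharp}
(i) In Theorem~\ref{main}(i), let $\sigma\le C/\rho$, $L\ge\rho$, and let $\rho$ be large. Then $\cD_t\ge c/\rho$ for all $t\ge0$, with $c>0$ independent of $t$, $\rho$ and $L$.

(ii) For every radial $W\ge0$ there are $V\in C_c^\infty$ and $r>0$ with the following property. For all large $\rho$ there are initial data with $X_0=0$, $|\dot X_0|\le1$, $\sigma=3/\rho$, and a time $t\le\log\rho$, such that $\la|x-X_t^\Lambda|^2\ra_t\ge r^2/4$ for all large $L$.
\end{prop}

\begin{rem}
The uniform estimate for the gas is local in space. For the global trace norm we only obtain polynomial growth in $t$. The case $V=0$ is covered by Theorem~\ref{general} but not by Theorem~\ref{main}.
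\end{rem}

\section{Proof of the Main Results}

The proof has two steps. We first bound the mean square of the fluctuations by $\sigma+L^{-2}$. We then show that the \emph{means} of the fluctuations solve the linearized macroscopic equations, with a source bounded by that mean square. This is why no square root is lost. The facts about the macroscopic dynamics that we need are proved in Appendix~\ref{appA}, and Theorem~\ref{generic} is proved in Appendix~\ref{appB}.

\begin{defn}
A \emph{comparison pair} consists of a smooth path $X_t$ with the given data $X_0,\dot X_0$, and the solution of $i\dot\phi_t=h_{X_t}\phi_t$ with $\phi_0=\phi_0^\rf$. We put
\[
U_t(x)=V(x)+\la\phi_t,W_x\phi_t\ra,\qquad e_t=\ddot X_t+\nabla U_t(X_t),\qquad B_t=1+\|\phi_t\|_* .
\]
\end{defn}

Thus $e_t$ is the defect in Newton's equation. We mostly drop the index $t$. Let $p$ be the projection onto $\phi$, and $q=1-p$. For a one-particle operator $O$, possibly depending on $x$, let $\Gamma(O)=\rho^{-1}\sum_kO_k$. Set
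\[
\xi=x-X,\qquad w=v-\dot X,\qquad \cN=\Gamma(q),\qquad D=W_x-W_X .
\]
We write $\vt$ for $\vt(\xi)$. It is given by \eqref{theta}, except in the proof of Theorem~\ref{general}, where $\vt=\xi$ for every $a$.

One-particle operators act on $y=y_1$. Let $\cK$ be the $L^2$ space of the remaining variables $x,y_2,\dots,y_N$, and decompose
\[
\psi:=L^{3/2}\Psi=\phi\,\Omega+\eta,\qquad \Omega=L^{-3}\la\phi,\psi\ra_y\in\cK,\qquad \eta=q\psi .
\]
Then $\la\Gamma(O)\ra_t=\la\psi,O\psi\ra$, so $\la\cN\ra_t=\|\eta\|^2$. For a function $g$ of $x$,
\begin{equation}\label{split}
\la g\ra_t=\la\Omega,g\,\Omega\ra+L^{-3}\la\eta,g\,\eta\ra .
\end{equation}
The means of the fluctuations are $\bar\xi=\la\vt\ra_t$, $\bar w=\la w\ra_t$ and $\bar\eta(y)=\la\Omega,\eta(y)\ra_\cK$. In these terms
\begin{equation}\label{gamma}
\gamma=(1-L^{-3}\|\eta\|^2)|\phi\ra\la\phi|+|\bar\eta\ra\la\phi|+|\phi\ra\la\bar\eta|+\tr_\cK|\eta\ra\la\eta| .
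\end{equation}

\begin{defn}
Let $W$ be supported in $\{|y|\le R_W\}$, and let $\one$ be the indicator function of the set where $|y-x|\le R_W$ or $|y-X|\le R_W$. With $\nabla\eta=\nabla_y\eta$, we define
\begin{align*}
\kappa&=\|w\Psi\|^2+\|\vt\Psi\|^2+\|\one\eta\|^2+L^{-2}\|\eta\|^2,\\
\alpha&=\|w\Psi\|^2+\|\vt\Psi\|^2+\|\nabla\eta\|^2+L^{-2}\|\eta\|^2,\\
\beta&=\la|w|^2+|\xi|^2+\cN+\cN^2\ra_t,\\
\cE&=\big\la\tfrac12|w|^2+V(x)-V(X)+\Gamma(qh_Xq+D)\big\ra_t+\ddot X\cdot\bar\xi .
\end{align*}
\end{defn}

Clearly $\kappa\le2\beta$ and $\beta_0=\sigma$. Sobolev's inequality in $y$, at fixed $x$, gives $\kappa\le C\alpha$. The first two lemmas hold for every comparison pair.

\begin{lem}\label{Lbeta}
We have $\dot\beta\le CB^2(\beta+\rho^{-1}+|e|^2)$ and $\big|\frac d{dt}\|\eta\|^2\big|\le C\|\phi\|_*\,\kappa$.
\end{lem}

\begin{lem}\label{Lmean}
The means satisfy
\begin{align*}
\tfrac d{dt}\bar\xi&=\bar w+O(\kappa),\\
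\tfrac d{dt}\bar w&=-\nabla^2U(X)\bar\xi-2\Re\la\nabla W_X\phi,\bar\eta\ra-e+O(B^2\kappa),\\
i\partial_t\bar\eta&=h_X\bar\eta+qJ-R,
\end{align*}
where $J=\la\Omega,D\psi\ra_\cK$ and
\begin{equation}\label{JR}
\|J-\bar\xi\cdot\nabla W_X\phi\|_\circ\le CB\kappa,\qquad \|R\|_2\le CBL^{-2}\|\phi\|_*\,\kappa .
\end{equation}
\end{lem}

In the next two lemmas we assume the hypotheses of Theorem~\ref{main}, without the depth condition, and use the comparison pair with $X=X^\infty$. By Lemmas~\ref{Lstab} and~\ref{Lvol}, this pair has $B_t\le C$ and $|e_t|\le C/L$, and
\begin{equation}\label{b}
b_t:=|\dot X_t|+|\ddot X_t|+\|\dot\phi_t\|_*+L^{-2}\|\phi_t\|_*+L|\dot e_t|
\qquad\text{satisfies}\qquad\int_0^\infty b_t\,dt\le C .
\end{equation}

\begin{lem}\label{Lder}
We have $\cE_0\le C(\sigma+L^{-2})$ and $|\dot\cE_t|\le Cb_t(\alpha_t+L^{-2})$.
\end{lem}

\begin{lem}\label{Lcoer}
There are $c,L_0>0$ such that, for a deep trap, $L\ge L_0$ and $t\ge0$,
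\[
c\,\alpha_t\le\cE_t+C\big(\sigma+L^{-2}+L^{-2}\|\eta_t\|^2\big).
\]
For any trap the same holds with $CL^{-2}t^2\sup_{s\le t}\alpha_s$ added on the right.
\end{lem}

\begin{proof}[\textbf{Proof of Theorem~\ref{main}}]
Since $\eta_0=0$, Lemmas~\ref{Lbeta}, \ref{Lder} and~\ref{Lcoer} give, for a deep trap,
\[
\sup_{s\le t}\alpha_s\le C(\sigma+L^{-2})+C\int_0^tb_s\alpha_s\,ds .
\]
If the trap is not deep, the same holds for $t\le\theta L$ with $\theta$ small, because the additional term is then absorbed on the left. In that case we restrict to $t\le\theta L$ throughout. By \eqref{b} and Gr\"onwall's lemma,
\begin{equation}\label{alphabound}
\alpha_t\le C(\sigma+L^{-2}).
\end{equation}
Lemma~\ref{Lvol} gives $\|\phi-\widetilde\phi\|_*\le C/L$. Also
\[
\big\|\one_Q\big(\tr_\cK|\eta\ra\la\eta|\big)\one_{Q'}\big\|_\tr\le\|\one_Q\eta\|\,\|\one_{Q'}\eta\|\le C\alpha .
\]
Hence \eqref{gamma} and Taylor's formula for $g$ yield
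\begin{equation}\label{Dbound}
\cD_t\le C\big(|\bar\xi|+|\bar w|+\|\bar\eta\|_*+\alpha+L^{-1}\big).
\end{equation}
The first three terms are at most $C\sqrt\alpha$. This proves (i).

For (ii), write $\bar\eta=\zeta+\zeta'$, where $i\dot\zeta=h_X\zeta+J$ and $\zeta_0=0$. Let $P(t,s)$ be the propagator of $h_{X_t}$. Since $P(t,s)\phi_s=\phi_t$,
\[
\zeta'_t=iL^{-3}\phi_t\int_0^t\la\phi_s,J_s\ra\,ds+i\int_0^tP(t,s)R_s\,ds .
\]
We have $\|J\|_\circ\le C$ and $\int_0^\infty\|\phi_s\|_*ds\le CL^2$. Therefore \eqref{JR} and \eqref{alphabound} give
\[
\|\zeta'_t\|_*\le C(\sigma+L^{-1}),\qquad\|\zeta'_t\|_2\le C(1+t)(\sigma+L^{-1}).
\]
Let $t\le\theta L^2$. Then $|c_t-1|\le C\theta$, so on any fixed ball $\phi_t$ differs from $1+\epsilon^\infty_t$ by $O(\theta+L^{-1})$ in $L^2$. Put $n=|\bar\xi|+|\bar w|+\|\zeta\|_*$. By Lemma~\ref{Lmean}, $(\bar\xi,\bar w,\zeta)$ solves the linearized system \eqref{lin} with sources bounded by
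\[
C(\sigma+L^{-1})+C(\theta+L^{-1})\,n .
\]
Moreover $n_0\le\sigma$, since $\la\xi\ra_0=0$ and $|\xi-\vt|\le|\xi|^2$. For $\theta$ small and $L$ large, Lemma~\ref{Lstab}(ii) gives $n_t\le C(\sigma+L^{-1})$. With \eqref{Dbound}, this is the bound on $\cD_t$. It also gives $\|J\|_2\le C(\sigma+L^{-1})$, and so $\|\bar\eta_t\|_2\le C(1+t)(\sigma+L^{-1})$.

Next let $\epsilon=\phi-\phi^\rf$, and consider the triple $(X^\Lambda-X,\ \dot X^\Lambda-\dot X,\ \epsilon^\Lambda-\epsilon)$. It vanishes at $t=0$. Let $n'$ be its norm, defined like $n$. Recall that $|e|\le C/L$, and note that $|\nabla W*|\phi^\rf|^2|\le C/L$. As long as $n'\le1$, Taylor expansion of \eqref{macro} shows that the triple solves \eqref{lin} with sources bounded by $C\big(L^{-1}+(\theta+L^{-1})n'+n'^2\big)$. Lemma~\ref{Lstab}(ii) and continuity in $t$ give $n'\le C/L$ on $[0,\theta L^2]$. Duhamel's formula then gives $\|\epsilon_t^\Lambda-\epsilon_t\|_2\le Ct/L$.

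Finally, for any comparison pair we have $q^\rf\phi=q^\rf\epsilon$ and $\|\epsilon\|_2\le2L^{3/2}$. So \eqref{gamma} implies
\begin{equation}\label{trace}
\big\|q^\rf\gamma q^\rf-|\epsilon\ra\la\epsilon|\big\|_\tr\le5\|\eta\|^2+2\|\epsilon\|_2\big(\|\bar\eta\|_2+\|p^\rf\epsilon\|_2\big).
\end{equation}
From $i\dot\epsilon=h_X\epsilon+W_X\phi^\rf$ and $i\frac d{dt}\la\phi^\rf,\epsilon\ra=\la\phi^\rf,W_X\phi\ra$ we obtain
\begin{equation}\label{eps}
\|\epsilon_t\|_2\le Ct,\qquad\|p^\rf_t\epsilon_t\|_2\le CL^{-3/2}\int_0^tB_s\,ds .
\end{equation}
By Lemma~\ref{Lbeta} and \eqref{alphabound}, $\|\eta_t\|^2\le Ct(\sigma+L^{-2})$. Inserting these bounds into \eqref{trace} and replacing $\epsilon$ by $\epsilon^\Lambda$ completes the proof.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{general}}]
Take $X=X^\Lambda$, so that $\phi=\phi^\rf+\epsilon^\Lambda$, and take $\vt=\xi$. Then $e=\nabla W*|\phi^\rf|^2(X)=O(1/L)$, and $B_t\le C(1+t)$ by \eqref{eps}. Since $\rho^{-1}\le\sigma$, Lemma~\ref{Lbeta} gives $\beta_t\le C(t)(\sigma+L^{-2})$, which contains \eqref{gen1}. By Lemma~\ref{Lmean}, the quantity $n=|\bar\xi|+|\bar w|+\|\bar\eta\|_2$ obeys
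\[
n_t\le C\int_0^tB_s^2(n_s+\beta_s+L^{-1})\,ds .
\]
Gr\"onwall's lemma, \eqref{trace} and \eqref{eps} give \eqref{gen2}. As long as $B\le C$, the resulting $C(t)$ is $Ce^{Ct}$.

Now let $W\ge0$, and consider
\[
\mathsf E=\tfrac12|\dot X|^2+V(X)+\|\nabla\epsilon^\Lambda\|_2^2+\int W_X\big(|\phi|^2-|\phi^\rf|^2\big)\ \ge\ \|\nabla\epsilon^\Lambda\|_2^2-C .
\]
By \eqref{macro}, $\dot{\mathsf E}=2\Re\la i\Delta\phi^\rf,W_X\epsilon^\Lambda\ra$. An integration by parts bounds this by $CL^{-1}\|\nabla\epsilon^\Lambda\|_2$. Hence $B_t\le C$ for $t\le L$. For $t\ge L$, both $\tr\,\gamma=L^3$ and $\|\Gamma(\nabla W_x)\|$ are $O(t^3)$, and $\|\epsilon^\Lambda_t\|_2\le Ct$. The equations of motion then bound the left sides of \eqref{gen1} and \eqref{gen2} by $Ce^{Ct}\le Ct^2e^{Ct}L^{-2}$.
\end{proof}

It remains to prove the four lemmas and Proposition~\ref{sharp}. We repeatedly use the pointwise bounds
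\begin{equation}\label{taylor}
\begin{gathered}
|D|+|\nabla W_x-\nabla W_X|\le C|\vt|\one,\qquad |D-\vt\cdot\nabla W_X|\le C|\vt|^2\one,\\
|\nabla U(x)-\nabla U(X)-\nabla^2U(X)\vt|\le CB^2|\vt|^2,\qquad |\vt'(\xi)-I|\le C|\vt| .
\end{gathered}
\end{equation}
They follow from Taylor's formula and, when $\vt$ is bounded and $|\xi|\ge1$, from boundedness of the left sides. We also use $\|\vt\Omega\|\le\|\vt\Psi\|$ and $\|\vt\eta\|\le L^{3/2}\|\vt\Psi\|$, which follow from \eqref{split}.

\begin{proof}[\textbf{Proof of Lemma~\ref{Lbeta}}]
This is a variant of the counting estimate in \cite{DFPP}, centered on $X_t$. For $F=D$, or for a component $F$ of $\nabla W_x$,
\begin{equation}\label{offdiag}
\|\Gamma(qFp)\Psi\|+\|\Gamma(pFq)\Psi\|\le2\sup_x\|F\phi\|_2\,\|(\cN+\rho^{-1})^{1/2}\Psi\|\le CB(\beta+\rho^{-1})^{1/2}.
\end{equation}
Indeed, at fixed $x$ and with $\varphi=L^{-3/2}\phi$, the operator $\rho\Gamma(qFp)$ annihilates a particle in $\varphi$ and creates one in $qF\varphi$. These two factors are bounded by $\sqrt N$ and by $\|F\varphi\|_2(\rho\cN+1)^{1/2}$. The adjoint is treated in the same way.

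\smallskip\noindent\textsc{Tracer terms.} We have $\frac d{dt}\la|\xi|^2\ra_t\le\beta$ and $\frac d{dt}\la|w|^2\ra_t=-2\Re\la w\Psi,\mathcal F\Psi\ra$, where, with $F=\nabla W_x$,
\begin{align*}
\mathcal F&=\nabla V(x)+\Gamma(F)+\ddot X\\
&=\nabla U(x)-\nabla U(X)+e-L^{-3}\la\phi,F\phi\ra\cN+\Gamma(pFq+qFp+qFq).
\end{align*}
Since $\|\Gamma(qFq)\Psi\|\le C\|\cN\Psi\|$, \eqref{offdiag} gives $\|\mathcal F\Psi\|\le CB^2(\beta+\rho^{-1})^{1/2}+|e|$.

\smallskip\noindent\textsc{Gas terms.} Since $\dot q+i[h_X,q]=0$, the Heisenberg derivative of $\cN$ is $\cN'=i\Gamma(pDq-qDp)$. Hence
\[
\Big|\frac d{dt}\|\eta\|^2\Big|=2|\Im\la\eta,D\phi\,\Omega\ra|\le C\|\phi\|_*\|\one\eta\|\,\|\vt\Psi\| .
\]
Finally, $\frac d{dt}\la\cN^2\ra_t=2\Re\la\cN\Psi,\cN'\Psi\ra\le CB(\beta+\rho^{-1})$ by \eqref{offdiag}.
\end{proof}

\begin{proof}[\textbf{Proof of Lemma~\ref{Lmean}}]
The first equation follows from $\frac d{dt}\bar\xi=\Re\la\vt'(\xi)w\ra_t$ and \eqref{taylor}. For the second, expand
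\[
\la\psi,\nabla W_x\psi\ra=\big\la\Omega,\la\phi,\nabla W_x\phi\ra\Omega\big\ra+2\Re\la\nabla W_x\phi\,\Omega,\eta\ra+\la\eta,\nabla W_x\eta\ra .
\]
In the first term, replacing $\Omega$ by $\Psi$ costs $CB^2L^{-3}\|\eta\|^2$ by \eqref{split}. In the second, replacing $\nabla W_x$ by $\nabla W_X$ costs $CB\|\vt\Psi\|\|\one\eta\|$. The third is at most $C\|\one\eta\|^2$. With \eqref{taylor}, we get
\begin{equation}\label{force}
-\frac d{dt}\la v\ra_t=\la\nabla V(x)+\Gamma(\nabla W_x)\ra_t=\nabla U(X)+\nabla^2U(X)\bar\xi+2\Re\la\nabla W_X\phi,\bar\eta\ra+O(B^2\kappa),
\end{equation}
which is the second equation.

For the third, note that $\bar\eta=L^{-3}q\gamma\phi$ and $i\dot\gamma=[h_X,\gamma]+\tr_\cK[D,|\psi\ra\la\psi|]$. Differentiating gives the stated equation with
\begin{equation}\label{Theta}
R=\la\Theta,\eta\ra_\cK,\qquad\Theta=L^{-3}\la\phi,D\psi\ra_y,\qquad\|\Theta\|\le CBL^{-3}\|\phi\|_*\sqrt\kappa .
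\end{equation}
As $\|\eta\|\le L\sqrt\kappa$, the bound on $R$ follows. By \eqref{split},
\[
J-\bar\xi\cdot\nabla W_X\phi=\la\Omega,(D-\vt\cdot\nabla W_X)\phi\,\Omega\ra_\cK+\la\Omega,D\eta\ra_\cK-L^{-3}\la\eta,\vt\eta\ra\cdot\nabla W_X\phi .
\]
For fixed $x$, the support of $\one$ meets a bounded number of cubes. By \eqref{taylor} and the inequalities of Minkowski and Cauchy--Schwarz, the $\circ$-norms of the three terms are at most $CB\|\vt\Psi\|^2$, $C\|\vt\Psi\|\|\one\eta\|$ and $CBL^{-3/2}\|\eta\|\|\vt\Psi\|$.
\end{proof}

\begin{proof}[\textbf{Proof of Lemma~\ref{Lder}}]
At $t=0$ we have $\eta=0$, so
\[
\cE_0=\big\la\tfrac12|w|^2+U(x)-U(X)-\vt\cdot\nabla U(X)\big\ra_0+e\cdot\bar\xi\le C(\sigma+L^{-2}).
\]
Let $\mathsf A=h_X-qh_Xq=h_Xp+ph_Xq$. Then
\[
\cE=\rho^{-1}\la H\ra_t-\dot X\cdot\la v\ra_t+\tfrac12|\dot X|^2-V(X)-\la\psi,\mathsf A\psi\ra+\ddot X\cdot\bar\xi .
\]
The first term is conserved. From $\dot q+i[h_X,q]=0$ we get $\dot{\mathsf A}+i[h_X,\mathsf A]=\dot X\cdot(\nabla W_X-q\nabla W_Xq)$. Therefore
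\begin{align}
\dot\cE={}&\dot X\cdot\Big(-\frac d{dt}\la v\ra_t-\nabla V(X)-\la\psi,(\nabla W_X-q\nabla W_Xq)\psi\ra\Big)\label{T1}\\
&+2\Im\la D\psi,\mathsf A\psi\ra\label{T2}\\
&+\dddot X\cdot\bar\xi+\ddot X\cdot\big(\tfrac d{dt}\bar\xi-\bar w\big).\label{T3}
\end{align}

\noindent\textsc{Term \eqref{T1}.} We have
\[
\la\psi,(\nabla W_X-q\nabla W_Xq)\psi\ra=(1-L^{-3}\|\eta\|^2)\la\phi,\nabla W_X\phi\ra+2\Re\la\nabla W_X\phi,\bar\eta\ra .
\]
By \eqref{force}, the term equals $\bar\xi\cdot\nabla^2U(X)\dot X+O(|\dot X|\alpha)$.

\smallskip\noindent\textsc{Term \eqref{T2}.} We have $\mathsf A\psi=i\dot\phi\,\Omega+L^{-3}\phi\,\la h_X\phi,\eta\ra_y$. So the term equals
\[
2\Re\la J,\dot\phi\ra+2\Im\big\la\Theta,\la h_X\phi,\eta\ra_y\big\ra_\cK .
\]
Lemma~\ref{Lvol} gives $\|\nabla\phi\|_2\le CL^{1/2}$, so $\|\la h_X\phi,\eta\ra_y\|\le CL^{1/2}\|\nabla\eta\|$. By \eqref{JR} and \eqref{Theta}, the term equals
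\[
\bar\xi\cdot2\Re\la\nabla W_X\phi,\dot\phi\ra+O\big((\|\dot\phi\|_*+L^{-5/2}\|\phi\|_*)\,\alpha\big).
\]

\noindent\textsc{Term \eqref{T3}.} By Lemma~\ref{Lmean}, it equals $\dddot X\cdot\bar\xi+O(|\ddot X|\alpha)$.

\smallskip
The three coefficients of $\bar\xi$ add up to $\dot e$. Thus $\dot\cE=\dot e\cdot\bar\xi+O(b\alpha)$. Since $|\dot e\cdot\bar\xi|\le L|\dot e|(\alpha+L^{-2})$, the lemma follows.
\end{proof}

\begin{proof}[\textbf{Proof of Lemma~\ref{Lcoer}}]
We complete the square at fixed $x$. Put $\widetilde\eta=\eta+(h_x^{-1}D\phi)\,\Omega$. Then $\|\nabla\eta\|\le\|\nabla\widetilde\eta\|+C\|\vt\Psi\|$, and
\[
\la\Gamma(qh_Xq+D)\ra_t=\la\widetilde\eta,h_x\widetilde\eta\ra+\la\Omega,I_x[\phi]\,\Omega\ra,\qquad
I_x[\phi]:=\la\phi,D\phi\ra-\la D\phi,h_x^{-1}D\phi\ra .
\]
We have $|I_x[\phi]|\le C$ and $W\ge0$. So \eqref{split} and the definition of $e$ give
\begin{equation}\label{lower}
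\cE\ge\tfrac12\|w\Psi\|^2+\|\nabla\widetilde\eta\|^2+\la\mathcal V(x)+\mathcal Q_x[\phi]\ra_t-CL^{-1}\|\vt\Psi\|-CL^{-3}\|\eta\|^2,
\end{equation}
where
\[
\mathcal V(x)=V(x)-V(X)-\vt\cdot\nabla V(X),\qquad \mathcal Q_x[\phi]=I_x[\phi]-\vt\cdot\la\phi,\nabla W_X\phi\ra .
\]
We claim that, for a deep trap, there are $c',T,L_0>0$ with
\begin{equation}\label{claim}
\mathcal V(x)+\mathcal Q_x[\phi_t]\ge c'|\vt|^2\qquad(t\ge T,\ L\ge L_0,\ x\in\R^3).
\end{equation}

When $|X|$ is small, $\mathcal V(x)\ge c''|\vt|^2$ for some $c''>0$. Near $x=0$ this follows from $\nabla^2V(0)>0$ and $|\xi-\vt|\le|\xi|^2$. Away from $0$ it holds because $V(x)-V(0)$ is at least a multiple of $1+|\vt|^2$.

By \eqref{taylor}, $\mathcal Q_x$ is a Hermitian form of norm at most $C|\vt|^2$ on $L^2$ of the support of $\one$. It vanishes at $c_tf_X$ by \eqref{fid} and \eqref{fid2}. By Lemma~\ref{Lvol}, $\phi$ differs from $(\phi^\rf-c_t)+c_t(1+\epsilon^\infty)$ by $O(1/L)$ in the $*$-norm. Hence
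\[
|\mathcal Q_x[\phi_t]|\le C|\vt|^2\Big(\frac{1+|x|}L+\|1+\epsilon_t^\infty-f_{X_t}\|_*\Big).
\]
The last norm tends to $0$ by Lemma~\ref{Lstab}. This proves \eqref{claim} for $|x|\le\delta L$, with a small fixed $\delta>0$ and for any trap.

Let $|x|>\delta L$. If $a>0$, then \eqref{claim} follows from $|\mathcal Q_x[\phi]|\le C(1+|\xi|)$. If $a=0$, we use
\begin{align*}
I_x[\phi]&=\inf_{u\in\dot H^1}\Big\{\|\nabla u\|_2^2+\int W_x|\phi+u|^2-2\Re\la u,W_X\phi\ra\Big\}-\la\phi,W_X\phi\ra\\
&\ge-\la W_X\phi,(-\Delta)^{-1}W_X\phi\ra-\la\phi,W_X\phi\ra .
\end{align*}
The right side only involves $\phi$ near $X$, and $(-\Delta)^{-1}W_0f=1-f$. So, uniformly for $|x|>\delta L$ as $t,L\to\infty$,
\[
\mathcal V(x)+\mathcal Q_x[\phi_t]\ge-V(0)-|c_t|^2\int W_0f-o(1).
\]
Now \eqref{deep} gives \eqref{claim}.

If the trap is not deep, then $a=0$ and both sides of \eqref{claim} are bounded. The region $|x|>\delta L$ then costs at most $CL^{-2}\|\xi\Psi_t\|^2$ in expectation, by Chebyshev's inequality. Since $\frac d{dt}\|\xi\Psi\|\le\|w\Psi\|$, this is at most $CL^{-2}(\sigma+t^2\sup_{s\le t}\alpha_s)$.

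For $t\ge T$ the lemma now follows from \eqref{lower}. For $t\le T$ it follows from \eqref{lower}, the bound $\mathcal V+\mathcal Q_x[\phi]\ge-C|\vt|^2$, and the estimate $\|\vt\Psi\|^2\le\beta\le C(\sigma+L^{-2})$ supplied by Lemma~\ref{Lbeta}.
\end{proof}

\begin{proof}[\textbf{Proof of Proposition~\ref{sharp}}]
(i) Take $\vt=\xi(1+|\xi|^2)^{-1/2}$, whatever the value of $a$. By Theorem~\ref{main}(i), $\la\operatorname{div}\vt\ra_t\ge2$ and $\|w\Psi\|^2\le C/\rho$. The identity $\sum_j[\vt_j,w_j]=i\rho^{-1}\operatorname{div}\vt$ gives $\rho^{-1}\le\|\vt\Psi\|\|w\Psi\|$. So $\la|\vt|^2\ra_t\ge c/\rho$. Now take a multiple of $g=|\vt|^2$ in the definition of $\cD_t$.

(ii) Work first in infinite volume. The field $\epsilon^0$ generated by the path $X\equiv0$ is radial, exerts no force, and is bounded in the $*$-norm by \eqref{disp}. For any other path,
\[
\epsilon_t-\epsilon_t^0=-i\int_0^te^{-i(t-s)h}(W_{X_s}-W_0)(1+\epsilon_s)\,ds .
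\]
So there are $r\in(0,\frac14]$ and $C_0$, depending only on $W$, such that the force of the gas is at most $C_0\sup_{s\le t}|X_s|$ as long as this supremum is at most $r$. Choose $V$ radial, with $V(x)=-\frac12(C_0+1)|x|^2$ for $|x|\le r$. Let $X_0=0$ and $\dot X_0=(\rho^{-1},0,0)$. By symmetry $X^\infty_t=(z_t,0,0)$. Until $z$ reaches $r$, it increases and satisfies $\ddot z\ge z$, so $z_t\ge\rho^{-1}\sinh t$. Thus $z_t=r$ at some $t\le\log\rho$.

Take $\Phi$ radial, $\chi_0\propto e^{-\rho|x|^2/2}$ and $\chi=e^{ix_1}\chi_0$. By reflection symmetry, the state started from $\chi_0$ gives probability $\frac12$ to $\{x_1\le0\}$ at all times. Since $\|\chi-\chi_0\|_2\le\rho^{-1/2}$, unitarity shows that the state started from $\chi$ gives this set probability at least $\frac12-2\rho^{-1/2}$. Finally, $X_t^\Lambda\to X_t^\infty$ as $L\to\infty$ by Gr\"onwall's lemma, because $\phi^\rf\to1$ locally uniformly.
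\end{proof}

\appendix
\section{Propagation Estimates}\label{appA}

In both appendices $W\ge0$ and $V$ is a trap. We write $(X,\epsilon)$ for $(X^\infty,\epsilon^\infty)$, and $\phi^\infty=1+\epsilon$. Let
\[
\cR_x(t)=-ie^{-ith_x}\one_{t>0},\qquad\Rf(t)=-ie^{it\Delta}\one_{t>0}.
\]
By \eqref{disp} these kernels are integrable as maps from the $\circ$-norm to the $*$-norm. By the spectral theorem, $\int\cR_x(t)u\,dt=-h_x^{-1}u$. Below, $*$ between time-dependent objects is convolution in time.

Let $D=W_x-W_z$. Then $Df_z=h_x(f_z-f_x)$. Also $\int W_xf_xf_z=\int W_0f-\la\nabla f_x,\nabla f_z\ra$ is symmetric in $x$ and $z$, so $\la Df_z,f_x\ra=0$. It follows that
\begin{equation}\label{fid}
\la f_z,Df_z\ra=\la Df_z,h_x^{-1}Df_z\ra .
\end{equation}
Expanding to first and second order in $x-z$ gives
\begin{equation}\label{fid2}
\la f_z,\nabla W_zf_z\ra=0,\qquad\la f,\nabla^2W_0f\ra=2\big(\la G_j,h^{-1}G_k\ra\big)_{jk}=\int_0^\infty S(t)\,dt .
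\end{equation}

Consider a Volterra equation $u_t=F_t+\int_0^tK(t,s)u_s\,ds$ in a Banach space, with $\|K(t,s)\|\le C\nu(t-s)$. We call $K$ \emph{stable} if locally bounded solutions satisfy $\sup_{[0,T]}\|u\|\le C\sup_{[0,T]}\|F\|$, with $C$ independent of $T$.

\begin{lem}\label{Lvolt}
(i) If $K_0$ is stable, there is $\delta_0>0$ such that $K$ is stable whenever
\[
\|K(t,s)-K_0(t,s)\|\le\delta(s)\nu(t-s),\qquad\sup\delta<\infty,\qquad\limsup_{s\to\infty}\delta(s)\le\delta_0 .
\]
(ii) If $K$ is stable and $\|F_t\|\le\one_{t\ge t_0}\nu(t-t_0)$, then $\|u_t\|\le C\nu(t-t_0)$, uniformly in $t_0\ge0$.
\end{lem}

\begin{proof}
(i) Choose $T_0$ with $\delta\le2\delta_0$ after $T_0$. Gr\"onwall's lemma bounds $u$ on $[0,T_0]$. Treat $(K-K_0)u$ as part of $F$. Stability of $K_0$ gives $\sup\|u\|\le C\sup\|F\|+C'\delta_0\sup\|u\|$, where $C'$ depends only on $K_0$. Take $C'\delta_0\le\frac12$.

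(ii) We have $u=0$ before $t_0$. Measure time from $t_0$, and let $m(t)=(1+\lambda t)^{3/2}$ with $0<\lambda\le1$. Then $mu$ solves the Volterra equation with inhomogeneity
\[
m(t)F_t+\int_0^tK(t,s)\Big(\frac{m(t)}{m(s)}-1\Big)m(s)u_s\,ds .
\]
With $z=\lambda(t-s)/(1+\lambda s)$, the bracket equals $(1+z)^{3/2}-1\le C(\min(z,1)+z^{3/2})$. Its integral against $\nu(t-s)\,ds$ is at most $C\sqrt\lambda$. For small $\lambda$, stability gives $\sup\|mu\|\le C$.
\end{proof}

The linearization of the infinite-volume equations, with sources $F_1,F_2,F_3$, is
\begin{equation}\label{lin}
\begin{aligned}
\dot u&=w+F_1,\\
\dot w&=-\big(\nabla^2V(X)+\la\phi^\infty,\nabla^2W_X\phi^\infty\ra\big)u-2\Re\la\nabla W_X\phi^\infty,\zeta\ra+F_2,\\
i\dot\zeta&=h_X\zeta+u\cdot\nabla W_X\phi^\infty+F_3 ,
\end{aligned}
\end{equation}
where $u,w\in\R^3$. Theorem~\ref{main} needs the next lemma only for $W'=W$.

\begin{lem}\label{Lstab}
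Let $W$ be non-resonant. There is $r>0$ such that the following holds for the system with any potential $0\le W'\in C_c^\infty$ satisfying $[W'-W]\le r$, and for any of its solutions with $\limsup_{t\to\infty}|X_t|\le r$.
\begin{enumerate}[label=(\roman*)]
\item The propagator of $-\Delta+W'_{X_t}$ obeys $\|P(t,s)g\|_*\le C\nu(t-s)\|g\|_\circ$ for $t\ge s\ge0$.
\item Solutions of \eqref{lin}, with $W'$ in place of $W$, satisfy for every $T$
\[
\sup_{[0,T]}\big(|u|+|w|+\|\zeta\|_*\big)\le C\Big(|u_0|+|w_0|+\|\zeta_0\|_\circ+\sup_{[0,T]}\big(|F_1|+|F_2|+\|F_3\|_\circ\big)\Big).
\]
\item $|\dot X_t|+|\ddot X_t|+\|\dot\epsilon_t\|_*\le C\nu(t)$. Moreover $X_t\to0$, and $\phi_t^\infty$ converges in the $*$-norm to the scattering solution of $W'$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Duhamel's formula relative to $h$ is a Volterra equation with kernel $\cR_0(t-s)(W'_{X_s}-W_0)$. Apply Lemma~\ref{Lvolt} with $K_0=0$.

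It follows that $\|\epsilon_t\|_*$ is bounded. From
\begin{equation}\label{conv}
\epsilon_t=\int_0^t\cR_0(t-s)\big(W_0+(W'_{X_s}-W_0)\phi_s^\infty\big)\,ds
\end{equation}
we see that $\ell=\limsup\|\phi^\infty_t-f\|_*$ satisfies $\ell\le C_Wr(\ell+\|f\|_*)$, with $C_W$ depending only on $W$. So $\ell=O(r)$ for small $r$.

(ii) Add $u$ and $w$ to both sides of the first and second equation, respectively, and integrate with the kernel $e^{-(t-s)}$. Use Duhamel's formula relative to $h$ in the third equation. This gives a Volterra equation for $(u,w,\zeta)$. Let $K_0$ be its kernel when $W'=W$, $X\equiv0$ and $\phi^\infty\equiv f$. The actual kernel satisfies the hypothesis of Lemma~\ref{Lvolt}(i) with $\limsup\delta=O(r)$. So it suffices to show that $K_0$ is stable.

For $K_0$, the third equation expresses $\zeta$ as a given bounded term plus $\cR_0*(u\cdot G)$, and $-2\Re\la G,\cR_0*(u\cdot G)\ra=S*u$. Eliminating $\zeta$ leaves a convolution equation for $(u,w)$ with an integrable matrix kernel $k$. By \eqref{fid2}, its Laplace transform $\widetilde k$ satisfies
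\[
\det(I-\widetilde k(z))=(z+1)^{-6}\det M(z).
\]
The Paley--Wiener theorem \cite[Ch.~2, Thm.~4.1]{GLS} states that the resolvent kernel of $k$ is integrable if this determinant has no zero in $\Re z\ge0$. This gives stability.

On the imaginary axis there is no zero, by non-resonance, complex conjugation and $M(0)=\nabla^2V(0)$. Let $\Re z>0$ and $0\ne u\in\mathbb C^3$, and let $\mu$ be the spectral measure of $h$ in the vector $u\cdot G$. Then
\[
\la u,M(z)u\ra=z^2|u|^2+\la u,\nabla^2V(0)u\ra+2\int_0^\infty\frac{z^2}{\lambda(z^2+\lambda^2)}\,d\mu(\lambda).
\]
This is positive if $z$ is real. Otherwise its imaginary part has the sign of $\Im z^2\ne0$. So $M(z)$ is invertible.

(iii) The triple $(\dot X,\ddot X,\dot\epsilon)$ solves \eqref{lin} without sources, and $\dot\epsilon_0=-iW'_{X_0}$. Lemma~\ref{Lvolt}(ii) gives the decay. Hence $X_t$ has a limit $X_*$ with $|X_*|\le r$. Formula \eqref{conv}, written relative to $-\Delta+W'_{X_*}$, shows that $\phi_t^\infty$ tends to the scattering solution of that operator. By \eqref{fid2} the force of the gas tends to zero. So $\nabla V(X_*)=0$, and $X_*=0$ if $r$ is small.
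\end{proof}

\begin{lem}\label{Lvol}
Assume the hypotheses of Theorem~\ref{main}, without the depth condition. The comparison pair with $X=X^\infty$ satisfies
\begin{gather*}
\|\phi_t\|_*\le C,\qquad\|\nabla\phi_t\|_2^2\le CL,\qquad\|\phi_t-\widetilde\phi_t\|_*+|e_t|\le C/L,\\
\int_0^\infty\big(L^{-2}\|\phi_t\|_*+\|\dot\phi_t\|_*+L|\dot e_t|\big)\,dt\le C .
\end{gather*}
\end{lem}

\begin{proof}
By scaling and the free dispersive estimate,
\begin{equation}\label{refbounds}
\|\partial_t^j\nabla^k\phi_t^\rf\|_\infty\le C_{jk}L^{-2j-k}\nu(t/L^2).
\end{equation}
Duhamel's formula reads $\phi_t=\phi_t^\rf-i\int_0^tP(t,s)W_{X_s}\phi_s^\rf\,ds$. With Lemma~\ref{Lstab}(i), it gives both bounds on $\|\phi_t\|_*$. The bound on $\nabla\phi$ holds because $\la\phi_0,h_{X_0}\phi_0\ra\le CL$ and $|\frac d{dt}\la\phi,h_X\phi\ra|\le C|\dot X|$.

Let $d_t=\phi_t-\widetilde\phi_t$ and $\ell(\tau)=L^{-1}+\min(1,\tau/L^2)$. Note that $\int_0^\infty\nu\ell\le C/L$. We have
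\[
id_t=\int_0^tP(t,s)W_{X_s}(\phi_s^\rf-c_t)\,ds,\qquad\|W_{X_s}(\phi_s^\rf-c_t)\|_\circ\le C\ell(t-s).
\]
So $\|d_t\|_*\le C/L$. Next differentiate the equations for $\phi-\phi^\rf$ and for $\epsilon$ in time, and apply Duhamel's formula. This gives
\begin{align*}
i\dot d_t={}&P(t,0)W_{X_0}(\phi_0^\rf-c_t)+\int_0^tP(t,s)\,\dot X_s\cdot\nabla W_{X_s}(\phi_s-c_t\phi_s^\infty)\,ds\\
&+\int_0^tP(t,s)W_{X_s}(\dot\phi_s^\rf-\dot c_t)\,ds .
\end{align*}
The first two terms have $*$-norm at most $C(\nu\ell)(t)$ and $C\int_0^t(\nu\ell)(t-s)|\dot X_s|\,ds$. For the third, \eqref{refbounds} gives $\int_0^\infty\|W_{X_s}(\dot\phi_s^\rf-\dot c_{s+\tau})\|_\circ\,ds\le C\ell(\tau)$. Hence $\int_0^\infty\|\dot d_t\|_*\,dt\le C/L$. The bound on $\dot\phi$ follows from $\phi=\phi^\rf+c_t\epsilon+d$.

Finally let $F_t=\la\phi_t^\infty,\nabla W_{X_t}\phi_t^\infty\ra$, so that $e=\la\phi,\nabla W_X\phi\ra-F$. In $L^2$ of a fixed ball, the function $\phi_t-c_t\phi_t^\infty=\phi_t^\rf-c_t+d_t$ has supremum and total variation $O(1/L)$ in time. So $e_t-(|c_t|^2-1)F_t$ also has supremum and total variation $O(1/L)$. By Lemma~\ref{Lstab}(iii), $|\dot F_t|\le C\nu(t)$ and $F_t\to0$, so $|F_t|\le C(1+t)^{-1/2}$. The function $(|c_t|^2-1)F_t$ vanishes at $t=0$, and its total variation is at most
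\[
C\int_0^\infty\Big(\ell(t)\nu(t)+L^{-2}\nu(t/L^2)(1+t)^{-1/2}\Big)dt\le C/L .\qedhere
\]
\end{proof}

\section{Relaxation for Generic Interactions}\label{appB}

A trajectory that does not relax has a nontrivial limit that emits no radiation. We exclude such limits by adding to $W$ a weak bump far from its support. The bump must then be non-radiating on its own, and this forces the particle to rest.

A \emph{source} is a bounded, weakly continuous family $(\mu_t)_{t\in\R}$ of complex measures supported in a fixed compact subset of $\R^3$. We call it \emph{silent} if
\begin{equation}\label{silent}
\int_\R dt\int\overline{e^{it\Delta}u}\,d\mu_t=0\qquad\text{whenever }\widehat u\in C_c^\infty(\R^3\setminus\{0\}).
\end{equation}
For $k(\omega,y)$ smooth, with $\omega$-support in a fixed compact subset of $(0,\infty)$, put
\[
\mu[k]=\int_\R dt\int d\omega\,e^{i\omega t}\int k(\omega,y)\,\mu_t(dy).
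\]
Two integrations by parts give $|\mu[k]|\le C\max_{j\le2}\sup|\partial_\omega^jk|$, with the supremum taken over the support of the source. In polar coordinates, \eqref{silent} says that $\mu[\lambda(\omega)e^{-i\sqrt\omega\,n\cdot y}]=0$ for all $\lambda\in C_c^\infty(0,\infty)$ and $n\in S^2$. Sources constant in time are silent, and so are time translates of silent sources.

The next lemma is a time-dependent form of the classical Rellich argument for non-radiating sources.

\begin{lem}\label{Lrell}
Let $\mu$ be silent and supported in a set $K$ that is a closed ball or a union of two disjoint closed balls. Put $\mathsf G_\omega(y)=\cos(\sqrt\omega|y|)/(4\pi|y|)$. Then
\begin{equation}\label{rell}
\mu[\lambda(\omega)\mathsf G_\omega(y-z)]=0\qquad(z\notin K,\ \lambda\in C_c^\infty(0,\infty)),
\end{equation}
and the restriction of $\mu$ to each ball is silent.
\end{lem}

\begin{proof}
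For large $|z|$ and $y\in K$, the addition theorem \cite[10.60.1]{DLMF} gives
\[
4\pi\mathsf G_\omega(y-z)=-\sqrt\omega\sum_{l\ge0}(2l+1)\,\mathsf j_l(\sqrt\omega|y|)\,\mathsf y_l(\sqrt\omega|z|)\,P_l\Big(\frac{y\cdot z}{|y||z|}\Big).
\]
By the large-order asymptotics of the spherical Bessel functions, the series converges uniformly for $y\in K$ and for $\omega$ in a complex neighborhood of the support of $\lambda$. So its $\omega$-derivatives converge too. Each term is a superposition of plane waves $e^{-i\sqrt\omega\,n\cdot y}$ with a coefficient smooth in $\omega$. This proves \eqref{rell} for large $|z|$. The left side is real analytic on the connected set $\R^3\setminus K$, so it vanishes there.

Let $\Sigma$ be a sphere that separates the two balls, and let $u_\omega(y)=e^{-i\sqrt\omega\,n\cdot y}$. By Green's formula,
\[
\int_\Sigma\big(\mathsf G_\omega(y-z)\,\partial_{\mathbf n}u_\omega(z)-u_\omega(z)\,\partial_{\mathbf n(z)}\mathsf G_\omega(y-z)\big)\,dz
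\]
equals $u_\omega(y)$ inside $\Sigma$ and $0$ outside. Multiply by $\lambda$ and apply $\mu[\cdot]$. For each $z\in\Sigma$ the integrand gives zero, by \eqref{rell} and its gradient in $z$. So the part of $\mu$ inside $\Sigma$ is silent, and hence so is the other part.
\end{proof}

\begin{lem}\label{Lpoint}
Let $Y:\R\to\R^3$ be Lipschitz, with $\sup_t|Y_t|=|Y_0|>0$. If the point source $\delta_{Y_t}$ is silent, then a sequence of time translates of $Y$ converges locally uniformly to the constant $Y_0$.
\end{lem}

\begin{proof}
Let $z=(1+d)Y_0$ with $0<d\le1$. The Poisson kernel
\[
\Pi_z(y)=\frac{|z|^2-|y|^2}{|z-y|^3}=-(2z\cdot\nabla_z+1)\frac1{|z-y|}
\]
is positive on the trajectory. The function $(\cos(\sqrt\omega\,r)-1)/r$ is smooth up to $r=0$. Apply $2z\cdot\nabla_z+1$ to \eqref{rell} for the time translates of the source. With $\check\lambda(t)=\int e^{i\omega t}\lambda(\omega)\,d\omega$, this gives
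\begin{equation}\label{poisson}
\Big|\int\check\lambda(t)\,\Pi_z(Y_{\tau+t})\,dt\Big|\le C_\lambda\qquad\text{uniformly in $\tau$ and $d$.}
\end{equation}
For $|t|\le d$ we have $\Pi_z(Y_t)\ge cd^{-2}$. So $m_d=\sup_\tau\int_0^1\Pi_z(Y_{\tau+t})\,dt\ge c/d$. Choose $\tau_d$ at which the integral is at least $m_d/2$.

Along a sequence $d\to0$, the paths $Y_{\tau_d+t}$ converge locally uniformly to some $\widetilde Y$. The measures $m_d^{-1}\Pi_z(Y_{\tau_d+t})\,dt$ converge vaguely to a nonzero positive measure $m$, uniformly bounded on unit intervals. By \eqref{poisson}, $\widehat m$ vanishes on an open half-line ending at $0$. Since $m$ is real, $\widehat m$ is supported at $0$. Thus $m$ is a positive multiple of Lebesgue measure. But $m$ vanishes on the open set where $\widetilde Y_t\ne Y_0$, because $\Pi_z$ stays locally bounded there. So this set is empty.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{generic}}]
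\textsc{Step 1: limit solutions.} A \emph{limit solution} for $W$ is a pair $Y\in C^2(\R)$, $\phi\in C(\R;L^2_{\rm loc})$, with $\phi_t-1\in\dot H^1$, such that $W_Y\phi$ is silent and, for all real $t$,
\begin{gather*}
\tfrac12|\dot Y|^2+V(Y)+\|\nabla\phi\|_2^2\le E,\\
\ddot Y=-\nabla V(Y)-\la\phi,\nabla W_Y\phi\ra,\qquad\phi=1+\Rf*(W_Y\phi).
\end{gather*}
Then $Y,\dot Y,\ddot Y$ are bounded, $\phi-1$ is bounded in $\dot H^1$, and $\partial_t\phi$ is bounded in $\dot H^{-1}$.

Suppose that $[W^n-W]\to0$ and that $(Y^n,\phi^n)$ are limit solutions for $W^n$. By the theorems of Rellich and Arzel\`a--Ascoli, a subsequence converges in $C^1_{\rm loc}\times C_{\rm loc}(L^2_{\rm loc})$. The sources are bounded and converge in the $\circ$-norm at each time. By dispersive decay and dominated convergence, the limit is a limit solution for $W$.

The same is true of the translates $(X_{\tau+t},\phi^\infty_{\tau+t})$, $\tau\to\infty$, of a solution satisfying \eqref{energy}. Indeed, the energy
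\[
\tfrac12|\dot X|^2+V(X)+\|\nabla\epsilon\|_2^2+\int W_X|\phi^\infty|^2
\]
is conserved and at most $E$, so only silence needs proof. Let $\epsilon_+$ be a weak limit point of $e^{-it\Delta}\epsilon_t$ in $\dot H^1$. For $u$ as in \eqref{silent}, Duhamel's formula gives
\[
-i\int_{-\tau}^\infty\la e^{it\Delta}u,W_{X_{\tau+t}}\phi^\infty_{\tau+t}\ra\,dt=\la e^{-i\tau\Delta}u,\epsilon_+\ra .
\]
The right side tends to zero as $\tau\to\infty$, by the Riemann--Lebesgue lemma.

For a limit solution and $z\in\R^3$ we have $\phi-f_z=\Rf*(W_Y\phi-W_zf_z)$. The identity $\cR_z=\Rf+\cR_z*W_z\Rf$ turns this into $\phi-f_z=\cR_z*\big((W_Y-W_z)\phi\big)$. Taking $z=0$, and then $z=Y_t$ together with \eqref{fid2}, we obtain
\begin{equation}\label{memory}
\|\phi_t-f\|_*\le C\sup_s|Y_s|,\qquad|\ddot Y_t+\nabla V(Y_t)|\le C\int_0^\infty\nu(\tau)|Y_{t-\tau}-Y_t|\,d\tau .
\end{equation}
Here $C$ depends on $W$ only through $[W]$ and the constant in \eqref{disp}.

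\smallskip\noindent\textsc{Step 2: openness.} Let $\mathcal G$ be the set of non-resonant $W\ge0$ all of whose limit solutions have $Y\equiv0$. We show that each $W\in\mathcal G$ has a $[\,\cdot\,]$-neighborhood in which the conclusions of the theorem hold.

Since $\nu*\nu\le C\nu$, the Dyson series gives, for small $[W'-W]$ and $h'=-\Delta+W'_0$,
\begin{equation}\label{dyson}
\|(e^{-ith'}-e^{-ith})u\|_*\le C[W'-W]\,\nu(t)\|u\|_\circ .
\end{equation}
So $f$, in the $*$-norm, and $S$, in $L^1$, depend continuously on $W$. As $M(i\omega)^{-1}$ is bounded on $[0,\infty)$, non-resonance is an open condition.

Suppose that $[W^n-W]\to0$, and that each $W^n$ has a solution that obeys \eqref{energy} and does not converge to $0$. By Lemma~\ref{Lstab}, $\limsup_t|X_t^n|>r$ for large $n$. Step 1 produces limit solutions for $W^n$, and then one for $W$, with $|Y_0|\ge r$. This contradicts $W\in\mathcal G$.

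Let $\mathcal O$ be the union of these neighborhoods. It is open, since $[\,\cdot\,]$ is a continuous norm on test functions.

\smallskip\noindent\textsc{Step 3: a distant bump.} Fix $0\le Z\in C_c^\infty$ with $\widehat Z$ nowhere zero. An example is $Z=\int_1^2j(s\,\cdot)*j(s\,\cdot)\,ds$, with convolution in space and $0\le j\in C_c^\infty$ radial and nonzero. We claim that for every $W\ge0$ there are $g_0,R_0>0$ such that
\begin{equation}\label{bump}
W+gZ(\cdot+z)\in\mathcal G\qquad\text{for }0<g\le g_0,\ |z|\ge R_0 .
\end{equation}
Letting $g\to0$ at fixed $z$ then proves density. The set $\mathcal G$ is invariant under translations of the potential, so the case $W=0$ gives the last assertion of the theorem.

If \eqref{bump} fails, there are $g_n\downarrow0$ and $|z_n|\to\infty$ with
\[
W^n=W(\cdot-z_n)+g_nZ\notin\mathcal G .
\]
By \eqref{dyson}, the bounds \eqref{disp} and \eqref{memory} hold uniformly in $n$. We pass to subsequences freely, and we use the following observation.
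\begin{quote}
$(\dagger)$ Let $F^n=F_1^n+F_2^n$. Suppose that $\sup_t\|F_{1,t}^n\|_\circ\le C$, that $F^n_1$ is supported in a ball of fixed radius whose center tends to infinity, and that $\sup_t\|F^n_{2,t}\|_\circ\to0$. Then $(\Rf*F^n)_t\to0$ weakly in $L^2_{\rm loc}$ for every $t$.
\end{quote}
Indeed, for a test function $u$ and fixed $\tau$, the $L^2$ norm of $e^{-i\tau\Delta}u$ on that ball tends to zero, and it is at most $C\nu(\tau)$. In particular, the scattering solutions $f^n$ of $W^n$ tend to $1$ weakly in $L^2_{\rm loc}$.

\smallskip\noindent\textsc{Step 4: $W^n$ has no nontrivial limit solution.} Suppose that $(Y^n,\phi^n)$ are limit solutions with $A_n=\sup|Y^n|>0$. Replacing each by a limit of its translates, we may assume $|Y^n_0|=A_n$. For large $n$, the two parts of the source lie in disjoint balls. So $Z_{Y^n}\phi^n$ is silent by Lemma~\ref{Lrell}. By $(\dagger)$, $\phi_t^n\to1$ weakly in $L^2_{\rm loc}$.

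Suppose first that $A_n\to A>0$. Then $Y^n\to Y$ locally uniformly, and $Z_Y$ is silent. Since $\widehat Z$ has no zero, $\delta_Y$ is silent. By Lemma~\ref{Lpoint}, translates of $Y$ converge to the constant $Y_0$. The second inequality in \eqref{memory} passes to both limits, and gives $\nabla V(Y_0)=0$. But $|Y_0|=A>0$ and $V(Y_0)\le E$, a contradiction.

Suppose next that $A_n\to0$. By \eqref{memory}, $|\ddot Y^n|\le CA_n$. So $Y^n/A_n$ converges locally uniformly to a bounded path $Y$ with $|Y_0|=1$. This path satisfies the second inequality in \eqref{memory} with $\nabla^2V(0)Y_t$ in place of $\nabla V(Y_t)$. By the first inequality and $(\dagger)$, $(\phi^n_t-f^n)/A_n\to0$ weakly in $L^2_{\rm loc}$. Hence the bounded silent sources $A_n^{-1}(Z_{Y^n}\phi^n-Z_0f^n)$ converge weakly to $Y_t\cdot\nabla Z_0$, which is therefore silent. Since $\widehat Z$ has no zero, the Fourier transform of $Y$ vanishes on an open half-line ending at $0$. As $Y$ is real and bounded, it is constant. Then $\nabla^2V(0)Y_0=0$, a contradiction.

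\smallskip\noindent\textsc{Step 5: $W^n$ is non-resonant.} Suppose that $M^n(i\omega_n)u_n=0$ with $\omega_n>0$ and $|u_n|=1$. Since $|S^n(t)|\le C\nu(t)$ and $\nabla^2V(0)>0$, we may assume $\omega_n\to\omega\in(0,\infty)$ and $u_n\to u$. Put
\[
\zeta^n=-i\int_0^\infty e^{i\omega_nt}e^{-ith^n}(u_n\cdot G^n)\,dt,\qquad F^n=u_n\cdot G^n+W_0^n\zeta^n .
\]
Then $\|\zeta^n\|_*\le C$. Duhamel's formula gives $e^{-i\omega_nt}\zeta^n=\Rf*(e^{-i\omega_nt}F^n)$, so $\zeta^n\to0$ weakly in $L^2_{\rm loc}$ by $(\dagger)$. The spectral densities below are continuous by \eqref{disp}, and
\begin{align*}
\pi\la F^n,\delta(-\Delta-\omega_n)F^n\ra&=-\Im\la F^n,\zeta^n\ra=-\Im\la u_n\cdot G^n,\zeta^n\ra\\
&=\pi\la u_n\cdot G^n,\delta(h^n-\omega_n)\,u_n\cdot G^n\ra=\Im\la u_n,M^n(i\omega_n)u_n\ra=0 .
\end{align*}
So $\widehat{F^n}$ vanishes on the sphere $|k|^2=\omega_n$. Equivalently, $e^{-i\omega_nt}F^n$ is silent. By Lemma~\ref{Lrell}, the Fourier transform of $f^n\,u_n\cdot\nabla Z_0+Z_0\zeta^n$ also vanishes on that sphere. In the limit, $(u\cdot k)\widehat Z(k)=0$ whenever $|k|^2=\omega$. This is impossible, since $|u|=1$.

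Steps 4 and 5 show that $W^n\in\mathcal G$ for large $n$. This proves \eqref{bump}, and with it the theorem.
\end{proof}

\end{document}
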